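\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\idx}{idx}
\DeclareMathOperator{\Pidx}{Pidx}
\DeclareMathOperator{\Ridx}{Ridx}
\DeclareMathOperator{\Top}{Top}
\newcommand{\p}{\partial}
\newcommand{\m}{\mathbf m}
\newcommand{\e}{\mathbf e}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}

\title[Wronskians and the universal model]
{Wronskians and the universal model of Fuchsian differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

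\begin{abstract}
We give a short proof of Oshima's theorem on the universal model of Fuchsian
differential equations with a given spectral type. The operators with a given
Riemann scheme span a vector space, and a count of the zeros of a Wronskian
determines its dimension whenever it contains an irreducible operator. This
replaces the theory of middle convolutions of monodromies. The same count
shows directly that a rigid local system comes from a single equation without
apparent singularities. We also remove the hypothesis of local non-degeneracy
from the theorem and, for irreducibly realizable types, determine the exponents
at which the universal model misses an operator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Fuchsian equation of order two with three singular points is determined by
its characteristic exponents, and its coefficients are polynomials in them.
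This is Riemann's description of the Gauss hypergeometric equation. With a
fourth singular point we obtain Heun's equation, in which one more constant,
the accessory parameter, enters linearly. For equations of order $n$ the local
data form a generalized Riemann scheme
\begin{equation}\label{eq:GRS}
 \begin{Bmatrix}
  x=c_0=\infty&c_1&\cdots&c_p\\
  [\lambda_{0,1}]_{(m_{0,1})}&[\lambda_{1,1}]_{(m_{1,1})}&\cdots&
  [\lambda_{p,1}]_{(m_{p,1})}\\
  \vdots&\vdots&&\vdots\\
  [\lambda_{0,n_0}]_{(m_{0,n_0})}&[\lambda_{1,n_1}]_{(m_{1,n_1})}&\cdots&
  [\lambda_{p,n_p}]_{(m_{p,n_p})}
 \end{Bmatrix}.
\end{equation}
Here $[\lambda]_{(m)}$ stands for the exponents
$\lambda,\lambda+1,\dots,\lambda+m-1$, whose solutions have no logarithms when
the $\lambda_{j,\nu}$ are generic. The tuple $\m=(m_{j,\nu})$ of partitions of
$n$ is the \textsl{spectral type}.

Katz \cite{Kz} constructed all rigid local systems by middle convolutions, and
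asked whether each of them comes from a single Fuchsian equation without
apparent singularities. Dettweiler and Reiter \cite{DR,DR2} expressed his
operations by matrices, and Crawley-Boevey \cite{CB} described the spectral
types of irreducible Fuchsian systems by a Kac-Moody root system. For single
equations the corresponding problem was solved by Oshima
\cite[Theorem~8.13]{O}. He determined the types for which an equation with the
scheme \eqref{eq:GRS} exists for generic exponents, and those for which it can
be irreducible. He also constructed a \textsl{universal operator} $P_\m$,
polynomial in the exponents and in the accessory parameters, gave an explicit
condition under which it represents all equations with the given scheme, and
answered Katz's question. The recent paper \cite{O2} refers to \cite{O} for the
case of single equations, and we know of no other proof of the theorem.

The proof in \cite{O} follows the middle convolution on two levels, on
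operators and on monodromies. The second level is needed for the assertions on
an irreducible operator with special exponents, and for Katz's question. It
involves Euler integrals, the theorems of \cite{DR,DR2}, and the comparison of
the two levels. In this paper we prove the whole theorem without it. We work
with the vector space $V(\m,\lambda)$ of operators satisfying the linear
conditions \eqref{eq:GRS}, and the main new step is the implication
\begin{equation}\label{eq:key}
 V(\m,\lambda)\text{ contains an irreducible operator of order }n
 \ \Longrightarrow\ \dim V(\m,\lambda)=2-\tfrac12\idx\m,
\end{equation}
where $\idx\m$ is the index of rigidity. Its reason is that the Wronskian is a
homogeneous polynomial on the space of obstructions which vanishes only at the
origin. The rest of the proof compares dimensions. It needs neither the list of
the affine spectral types nor the theory of roots.

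In \S\ref{sec:GRS} we define $V(\m,\lambda)$ and bound its dimension from
below. In \S\ref{sec:W} we count the zeros of Wronskians. This gives
\eqref{eq:key}, and also an answer to Katz's question which uses no induction
(Theorem~\ref{thm:Katz}). In \S\ref{sec:red} we treat the middle convolution of
operators, which becomes the exchange of two factors of a polynomial. In
\S\ref{sec:DS} we state and prove Oshima's theorem (Theorem~\ref{thm:main} and
Corollary~\ref{cor:KM}). We obtain two additions to it. The hypothesis of local
non-degeneracy is unnecessary, as was expected in
\cite[Remark~8.15~ii)]{O}. For an irreducibly realizable type, Oshima's
sufficient condition for $P_\m$ to represent all equations is also necessary,
which answers a question in \cite[\S16.5]{O}.

Several ingredients are not new. The product formula, the count of parameters,
the operator defining the middle convolution, the convexity estimate in
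\S\ref{sec:exist} and the use of the Fuchs relation for a factor are taken from
\cite{O}, and we include their proofs. Bounding apparent singularities by the
Wronskian of a section of a logarithmic extension is the method of Deligne
\cite{De} and Ohtsuki \cite{Oh}. What we add to it is the account of the zeros
forced by multiple exponents, and its application to the obstruction space.
Connections with a spectral type are studied by Inaba and Saito \cite{IS}, who
write their number of moduli with the same correction term
$\sum\binom{m_{j,\nu}}2$. The proof of Theorem~\ref{thm:main}~vi) was suggested
by Rains's view of differential operators as sections of line bundles on
noncommutative rational surfaces \cite{Ra}, but uses no result of that theory.

We use freely the classical theory of regular singular points, and the
Riemann-Roch theorem and Serre duality on $\mathbb P^1$. We quote one further
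result (cf.~\cite[\S1.1, Theorem~1.1.2]{Kz}). If $M_0,\dots,M_p\in GL(n,\C)$ are
the local monodromies of an irreducible local system on
$\mathbb P^1\setminus\{c_0,\dots,c_p\}$ and $Z(M_j)$ are their centralizers in
$M(n,\C)$, then
\begin{equation}\label{eq:Kz}
 \sum_{j=0}^p\dim Z(M_j)\le(p-1)n^2+2,
\end{equation}
with equality if and only if the local system is rigid. It is needed only in
Theorem~\ref{thm:Katz} and in the last sentence of Theorem~\ref{thm:main}~ii).

\section{Generalized Riemann scheme}\label{sec:GRS}

\subsection{Tuples of partitions}
Fix $p\ge1$, distinct points $c_1,\dots,c_p\in\C$ and $c_0=\infty$. A
\textsl{tuple} is an array of integers $\m=(m_{j,\nu})$, $0\le j\le p$,
$1\le\nu\le n_j$, whose column sums $\sum_\nu m_{j,\nu}$ all have the same value
$\ord\m$. It is a \textsl{tuple of partitions} if all $m_{j,\nu}\ge0$ and
$\ord\m>0$, and it is \textsl{indivisible} if $\gcd\m=1$. We write $n=\ord\m$.
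For complex numbers $\lambda=(\lambda_{j,\nu})$ put
\begin{gather*}
 (\m|\m')=\sum_{j,\nu}m_{j,\nu}m'_{j,\nu}-(p-1)\ord\m\cdot\ord\m',\qquad
 \langle\lambda,\m\rangle=\sum_{j,\nu}\lambda_{j,\nu}m_{j,\nu}-\ord\m,\\
 \idx\m=(\m|\m),\qquad \Pidx\m=1-\tfrac12\idx\m,\qquad
 F(\lambda,\m)=\langle\lambda,\m\rangle+\tfrac12\idx\m .
\end{gather*}
Then
\begin{equation}\label{eq:binom}
 \sum_{j,\nu}\binom{m_{j,\nu}}2=(p-1)\binom n2+\frac{\idx\m}2-n .
\end{equation}
Thus $\idx\m$ is even, and the Fuchs relation for \eqref{eq:GRS}, which says
that the sum of all exponents is $(p-1)\binom n2$, defines the hyperplane
\[
 H_\m=\{\lambda\,;\,F(\lambda,\m)=0\}.
\]

A \textsl{unit tuple} $\e$ is a tuple of partitions of $1$. It selects one index
$\iota_j$ in each column, and $(\e|\e)=2$. Its positive multiples are called
\textsl{trivial}. Two unit tuples are \textsl{adjacent} if they differ in at
most one column. With $\mu=\langle\lambda,\e\rangle$ we define involutions
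\[
 s_\e\m=\m-(\m|\e)\e,\qquad
 (s_\e\lambda)_{j,\nu}=\lambda_{j,\nu}
 +\bigl((-1)^{\delta_{j,0}}-\delta_{\nu,\iota_j}\bigr)\mu .
\]
We have $\langle s_\e\lambda,\m\rangle=\langle\lambda,\m\rangle-\mu(\m|\e)
=\langle\lambda,s_\e\m\rangle$. Hence $s_\e$ preserves both pairings, and
therefore $\idx$ and $F$. It also preserves $\gcd$.

For a tuple of partitions, the maximum $d_{\max}(\m)$ of $(\m|\e)$ is attained
when $\e$ selects a largest entry $\bar m_j$ in each column, and
\begin{equation}\label{eq:dmax}
 n\,d_{\max}(\m)=\idx\m+\sum_{j,\nu}(\bar m_j-m_{j,\nu})m_{j,\nu}.
\end{equation}

\subsection{The space of operators}
Put $\p=\frac d{dx}$ and
\[
 z_0=x^{-1},\quad z_j=x-c_j\ \ (j\ge1),\quad
 \theta_j=z_j\tfrac d{dz_j},\quad \phi=z_1\cdots z_p .
\]
Let $A_j$ be the ring of polynomials in $\theta_j$ with coefficients holomorphic
at $c_j$. Its elements have unique expansions
$\sum_{\ell\ge0}z_j^\ell f_\ell(\theta_j)$. We write
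$[s]_k=s(s-1)\cdots(s-k+1)$ for $k>0$ and $[s]_k=1$ for $k\le0$.

\begin{defn}
For any tuple $\m$ put
\begin{gather*}
 h_{j,\ell}(s)=\prod_\nu[s-\lambda_{j,\nu}]_{m_{j,\nu}-\ell},\\
 J_j(\m,\lambda)=\Bigl\{\sum_{\ell\ge0}z_j^\ell f_\ell(\theta_j)\in A_j\,;\,
 h_{j,\ell}\text{ divides }f_\ell\text{ for all }\ell\Bigr\}.
\end{gather*}
Let $V(\m,\lambda)$ be the space of differential operators $P$ of order at most
$n$, with coefficients in $\C[x,\phi^{-1}]$, such that $P_j\in J_j(\m,\lambda)$
for all $j$. Here $P_j=P$ for $j\ge1$ and $P_0=z_0^{(p-1)n}P$.
\end{defn}

The conditions $P_j\in A_j$ alone say that
\begin{equation}\label{eq:NF}
 P=\sum_{k=0}^n\phi^{n-k}b_k\,\p^{n-k},\qquad b_k\in\C[x],\quad
 \deg b_k\le(p-1)k .
\end{equation}
We call $P$ \textsl{normal} if $b_0=1$. In that case its indicial polynomial at
$c_j$ is $h_{j,0}$. By the definition in \cite[\S6.1]{O}, a Fuchsian operator
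has the Riemann scheme \eqref{eq:GRS} exactly when it is a normal element of
$V(\m,\lambda)$ up to a left factor in $\C(x)$.

A tuple of partitions $\m$ is \textsl{realizable} if $V(\m,\lambda)$ has a
normal element for generic $\lambda\in H_\m$, and \textsl{irreducibly
realizable} if this element can be taken irreducible. It is \textsl{rigid} if
moreover $\idx\m=2$. By generic we mean outside a countable union of proper
algebraic subsets. The exceptional sets found below are unions of hyperplanes
defined over $\mathbb Q$.

\begin{lem}\label{lem:prod}
{\rm i)} $J_j(\m,\lambda)$ is a two-sided ideal of $A_j$.

{\rm ii) (addition)} For $j\ge1$ the map $P\mapsto z_j^\tau Pz_j^{-\tau}$ is an
isomorphism of $V(\m,\lambda)$ onto $V(\m,\lambda')$, where $\lambda'$ is
obtained by adding $\tau$ to the $j$-th column and $-\tau$ to the $0$-th column.

{\rm iii) (product)} Put
$\lambda^*_{j,\nu}=\lambda_{j,\nu}+m_{j,\nu}-\delta_{j,0}(p-1)n$. Then
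\[
 V(\m',\lambda^*)\,V(\m,\lambda)\subset V(\m+\m',\lambda),\qquad
 F(\lambda,\m+\m')=F(\lambda,\m)+F(\lambda^*,\m').
\]
\end{lem}
\begin{proof}
We have $z^ag(\theta)\,z^bf(\theta)=z^{a+b}g(\theta+b)f(\theta)$, and
$[s]_{u+v}$ divides $[s-u]_v[s]_u$ for all integers $u,v$. Hence
$J_j(\m',\lambda+\m)J_j(\m,\lambda)\subset J_j(\m+\m',\lambda)$. Taking $\m$ or
$\m'$ to be zero gives i). Conjugation by $z_j^\tau$ replaces $\theta_j$ by
$\theta_j-\tau$, and conjugation by a holomorphic unit preserves the ideals.
This gives ii) and the inclusion in iii). The last identity follows from
$F(\lambda^*,\m')=F(\lambda,\m')+(\m|\m')$.
\end{proof}

Additions do not change $\langle\lambda,\cdot\rangle$ and commute with $s_\e$.

\subsection{The number of parameters}\label{sec:count}
Let $\m$ be a tuple of partitions. For $1\le k\le n$ put
\[
 r_{j,k}=\#\{\ell\ge0\,;\,\deg h_{j,\ell}>n-k\},\qquad
 N_k=(p-1)k+1-\sum_{j=0}^pr_{j,k}.
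\]
Then $r_{j,k}\ge1$, $r_{j,1}=1$ and $N_1=-1$. Since
$\sum_kr_{j,k}=\sum_\ell\deg h_{j,\ell}=\sum_\nu\binom{m_{j,\nu}+1}2$, we have
\begin{equation}\label{eq:sumN}
 \sum_{k=1}^nN_k=-\tfrac12\idx\m .
\end{equation}

Take $P$ as in \eqref{eq:NF} and write $P_j=\sum z_j^\ell f_{j,\ell}(\theta_j)$.
Then $P\in V(\m,\lambda)$ if and only if the following linear equations hold for
$0\le j\le p$, $1\le k\le n$ and $0\le\ell<r_{j,k}$:
\begin{equation}\label{eq:E}
 \text{the coefficient of $s^{n-k}$ in the remainder of $f_{j,\ell}$ modulo
 $h_{j,\ell}$ is zero.}
\end{equation}
As $h_{j,\ell}$ is monic, this system is triangular. The equation indexed by
$(j,k,\ell)$ expresses the $\ell$-th Taylor coefficient at $c_j$ of
\begin{equation}\label{eq:jets}
 z_j^{k-n}\phi^{n-k}b_k\quad(j\ge1),\qquad z_0^{pn-k}\phi^{n-k}b_k\quad(j=0)
\end{equation}
as a linear function of $b_0,\dots,b_{k-1}$ which is polynomial in $\lambda$.
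The equations with $k=1$ prescribe the sum of the exponents at each point. For
$\lambda\in H_\m$ the one at $\infty$ follows from the others, as in the
classical proof of the Fuchs relation. Subtracting the number of the remaining
equations from the number of unknowns, we get
\begin{equation}\label{eq:lower}
 \dim V(\m,\lambda)\ge2+\sum_{k=1}^nN_k=\Pidx\m+1\qquad(\lambda\in H_\m).
\end{equation}

\section{Wronskians}\label{sec:W}

\subsection{Fundamental lemmas}
Put $S=\{c_0,\dots,c_p\}$. A \textsl{connection of type} $\m$ is a vector bundle
$E$ of rank $n$ on $\mathbb P^1$ with a connection $\nabla$ having logarithmic
poles in $S$, whose residue at each $c_j$ is block triangular in some basis,
with scalar diagonal blocks of sizes $m_{j,\nu}$ in some order. Taking the dual,
or the tensor product with $\cO(k\infty)$, preserves the type. We call $E$
irreducible if its monodromy is irreducible.

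\begin{lem}\label{lem:local}
Let $D=z\frac d{dz}+A(z)$, where $A(z)$ is a holomorphic matrix of size $n$ and
$A(0)$ is block triangular with diagonal blocks $a_\nu I_{m_\nu}$.

{\rm i)} For every holomorphic vector $u$, the determinant
$\det(u,Du,\dots,D^{n-1}u)$ vanishes at $0$ to order at least
$\sum_\nu\binom{m_\nu}2$.

{\rm ii)} The monodromy $M$ of $Dv=0$ around $0$ satisfies
$\dim Z(M)\ge\sum_\nu m_\nu^2$.
\end{lem}
\begin{proof}
Let the $a_\nu$ vary and keep the rest of $A(z)$ fixed. Both assertions are
closed conditions on $(a_\nu)$, so we may assume $a_\nu-a_{\nu'}\notin\Z$ for
$\nu\ne\nu'$. A holomorphic change of frame then makes $A(z)$ the constant
diagonal matrix $\bigoplus a_\nu I_{m_\nu}$, and ii) is clear. The determinant
is multilinear in the components of $u$. If these are monomials
$z^{i_1},\dots,z^{i_n}$, it is $z^{i_1+\dots+i_n}$ times a Vandermonde
determinant, which is zero unless the $i$'s within each block are distinct. This
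proves i).
\end{proof}

\begin{lem}\label{lem:Wr}
Let $E$ be an irreducible connection of type $\m$ with Euler characteristic
$\chi(E)=\frac12\idx\m$. For every non-zero $u\in H^0(E)$ the sections
$u,\nabla_\p u,\dots,\nabla_\p^{n-1}u$ form a frame of $E$ on
$\mathbb P^1\setminus S$. Moreover $\dim H^0(E)\le1$.
\end{lem}
\begin{proof}
The Wronskian $u\wedge\nabla u\wedge\dots\wedge\nabla^{n-1}u$ is a section of
$\det E\otimes\Omega^1(S)^{\otimes\binom n2}$. By Lemma~\ref{lem:local}~i) it
lies in the subsheaf $L$ of sections vanishing to order
$\sum_\nu\binom{m_{j,\nu}}2$ at each $c_j$. By \eqref{eq:binom},
\[
 \deg L=\chi(E)-n+(p-1)\binom n2-\sum_{j,\nu}\binom{m_{j,\nu}}2
 =\chi(E)-\tfrac12\idx\m=0 .
\]
If $u\ne0$ the Wronskian is not zero, since otherwise the derivatives of $u$
would span a proper $\nabla$-stable subspace of the rational sections. It is
therefore a nowhere vanishing section of $L\simeq\cO$, which is the first claim.
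The Wronskian is thus a homogeneous polynomial $H^0(E)\to H^0(L)\simeq\C$ of
degree $n$ vanishing only at the origin. This is impossible if
$\dim H^0(E)\ge2$.
\end{proof}

\subsection{Rigid local systems}
The following theorem is the answer to Katz's question given in \cite{O}. It is
not used later.

\begin{thm}\label{thm:Katz}
Every irreducible rigid local system $\mathcal L$ on $\mathbb P^1\setminus S$ is
the sheaf of solutions of a single Fuchsian equation with no singular point
outside $S$.
\end{thm}
\begin{proof}
Near $c_j$ the dual $\mathcal L^\vee$ is the sheaf of solutions of
$\theta_j+B_j$, where $B_j$ is a constant matrix no two of whose eigenvalues
differ by a non-zero integer. Then $\dim Z(B_j)=\dim Z(M_j)$. Filter the
generalized eigenspace for each eigenvalue $a$ by the kernels of the powers of
$B_j-a$. This makes $B_j$ block upper triangular with scalar diagonal blocks,
whose sizes satisfy $\sum_\nu m_{j,\nu}^2=\dim Z(B_j)$. Gluing, we obtain a
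connection $E$ of type $\m$ extending $\mathcal L^\vee$. By the case of equality
in \eqref{eq:Kz} we have $\idx\m=2$, and hence $\gcd\m=1$.

Multiply the basis vectors of the $\nu$-th block at $c_j$ by $z_j^{k_{j,\nu}}$,
where $k_{j,1}\le k_{j,2}\le\cdots$ are integers. We obtain another extension of
type $\m$, and $\chi$ decreases by $\sum m_{j,\nu}k_{j,\nu}$. These sums form a
subsemigroup of $\Z$ containing $\pm n$, hence a subgroup. It contains all
$m_{j,\nu}+m_{j,\nu+1}+\cdots$, so it is $\Z$. We may therefore assume
$\chi(E)=1$, and then $E$ has a section $u\ne0$.

By Lemma~\ref{lem:Wr} there is a relation
$\nabla_\p^nu+a_{n-1}\nabla_\p^{n-1}u+\dots+a_0u=0$ with rational functions
$a_i$ holomorphic outside $S$. Pairing $u$ with the horizontal sections of
$E^\vee$ identifies $\mathcal L$ with the solutions of
$\p^n+a_{n-1}\p^{n-1}+\dots+a_0$. They have moderate growth, so this operator is
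Fuchsian.
\end{proof}

\subsection{Irreducible operators}

\begin{prop}\label{prop:dim}
Suppose that $V(\m,\lambda)$ contains an irreducible normal operator $P$. Then
$\dim V(\m,\lambda)=\Pidx\m+1$. The local monodromies $M_j$ of $Pu=0$ satisfy
$\dim Z(M_j)\ge\sum_\nu m_{j,\nu}^2$.
\end{prop}
\begin{proof}
Let $\mathcal A$ be the sheaf of differential operators generated by $\cO$ and
the vector fields vanishing on $S$. Let $\mathcal J\subset\mathcal A$ be the
ideal with stalk $J_j(\m,\lambda)$ at $c_j$ which equals $\mathcal A$ elsewhere.
Let $\mathcal P\subset\mathcal J$ be the left ideal generated by $P$ on $\C$ and
by $P_0$ near $\infty$. These generators have invertible leading coefficients in
$\mathcal A$. By division, $\mathcal J/\mathcal P$ is therefore isomorphic to
the bundle $\mathcal J_{<n}$ of operators of order less than $n$. Put
\[
 E=(\mathcal J/\mathcal P)\otimes\cO\bigl((p-1)n\infty\bigr).
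\]
Then $V(\m,\lambda)=\C P\oplus H^0(E)$. By \eqref{eq:NF}, $E$ is a subsheaf of
$\bigoplus_{k=1}^n\cO((p-1)k)$ of colength $\sum_{j,\ell}\deg h_{j,\ell}$. Hence
$\chi(E)=\sum N_k=-\frac12\idx\m$. Left multiplication defines a logarithmic
connection on $E$. Its monodromy is dual to that of $Pu=0$, so it is
irreducible.

We show that $E$ has type $\m$. Fix $j$ and omit it from the notation, writing
$P$ for $P_j$. The fibre of $\mathcal J/\mathcal P$ is $J/(zJ+AP)$, and the
residue is left multiplication by $\theta$. We have
\[
 J/zJ=\C[\theta]h_0(\theta)\oplus\bigoplus_{\ell\ge1}
 z^\ell\C[\theta]h_\ell(\theta)\big/z^\ell\C[\theta]h_{\ell-1}(\theta).
\]
The image of $AP$ is $\C[\theta]P$, and it projects isomorphically onto the
first summand. Also $\theta z^\ell=z^\ell(\theta+\ell)$ and
$h_{\ell-1}(s)/h_\ell(s)=\prod_{m_\nu\ge\ell}(s+\ell-\lambda_\nu-m_\nu)$. So the
fibre is
\[
 \bigoplus_{\ell\ge1}\C[t]\Big/\Bigl(\prod_{\nu:\,m_\nu\ge\ell}
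 (t-\lambda_\nu-m_\nu)\Bigr),
\]
with the residue acting as $t$. Filter each summand by the partial products, in
the order of $\nu$. The $\nu$-th graded piece of the sum has dimension $m_\nu$,
and $t$ is scalar on it. Thus $E$ has type $\m$, and Lemma~\ref{lem:local}~ii)
gives the claim on $M_j$.

Now $E^\vee\otimes\cO(-2\infty)$ is an irreducible connection of type $\m$ with
Euler characteristic $\frac12\idx\m$. Serre duality and Lemma~\ref{lem:Wr} give
$\dim H^1(E)\le1$. Hence $\dim V(\m,\lambda)\le1+\chi(E)+1=\Pidx\m+1$, and
\eqref{eq:lower} is the opposite inequality.
\end{proof}

\section{Reduction of Fuchsian differential equations}\label{sec:red}

\subsection{Middle convolution}
\begin{defn}
The pair $(\m,\lambda)$ is \textsl{non-resonant at} a unit tuple $\e$ if
\begin{equation}\label{eq:NR}
 \langle\lambda,\e'\rangle\notin\{-1,-2,\dots,1-(\m|\e')\}
 \quad\text{for every $\e'$ adjacent to $\e$.}
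\end{equation}
The set on the right is empty when $(\m|\e')\le1$.
\end{defn}

\begin{prop}\label{prop:mc}
Let $\m$ be a tuple of partitions, let $(\m,\lambda)$ be non-resonant at $\e$,
and put $d=(\m|\e)$. There is an injective linear map
\[
 T:V(\m,\lambda)\to V(s_\e\m,s_\e\lambda),
\]
given by a formula polynomial in $\lambda$, which sends an operator with leading
term $a(x)\p^i$ to one with leading term $\phi^{-d}a(x)\p^{i-d}$. If $s_\e\m$
has a negative entry, then $V(\m,\lambda)$ has no normal element.
\end{prop}
\begin{proof}
We may assume that $\e$ selects $\nu=1$ in every column and, after conjugating
by additions, that $\lambda_{j,1}=0$ for $j\ge1$. Then
$\mu=\langle\lambda,\e\rangle=\lambda_{0,1}-1$. Primes on $n$, $h$, $J$ refer to
$(s_\e\m,s_\e\lambda)$. Put $\kappa_j=m_{j,1}$ and $\kappa'_j=\kappa_j-d$, so
that
\begin{equation}\label{eq:kappa}
 (p-1)n-\sum_{j\ge1}\kappa_j=\kappa'_0,\qquad
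 (p-1)n'-\sum_{j\ge1}\kappa'_j=\kappa_0 .
\end{equation}
Let $h^*_{j,\ell}$ be $h_{j,\ell}$ without the factor for $\nu=1$. If $\e'$
selects $\nu$ in the $j$-th column and agrees with $\e$ elsewhere, then
$(\m|\e')=m_{j,\nu}-\kappa'_j$, and $\langle\lambda,\e'\rangle$ is
$\lambda_{0,\nu}-1$ for $j=0$ and $\lambda_{j,\nu}+\mu$ for $j\ge1$. So
\eqref{eq:NR} implies that, for $\ell>\kappa'_j$,
\begin{equation}\label{eq:coprime}
 \begin{aligned}
 h_{0,\ell}(s)\ &\text{ is prime to }\ s(s+1)\cdots(s+\ell-\kappa'_0-1)&&(j=0),\\
 h^*_{j,\ell}(s-\mu)\ &\text{ is prime to }\ (s+1)\cdots(s+\ell-\kappa'_j)&&(j\ge1).
 \end{aligned}
\end{equation}

Let $W[x]$ be the Weyl algebra. For each $j$ its localization $W[x][\p^{-1}]$ is
the graded ring $\bigoplus_{k\in\Z}\p^k\C[\theta_j]$, and $W[x]$ is a graded
subring. For $k\ge0$,
\begin{equation}\label{eq:dict}
 \begin{aligned}
 z_j^k\p^k&=[\theta_j]_k,&\p^kz_j^k&=[\theta_j+k]_k\qquad(j\ge1),\\
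 x^k\p^k&=\pm[\theta_0+k-1]_k,\qquad&\p^kx^k&=\pm[\theta_0-1]_k .
 \end{aligned}
\end{equation}
Let $\sigma$ be the automorphism of $W[x][\p^{-1}]$ which fixes $\p$ and sends
$x$ to $x-\mu\p^{-1}$. It preserves leading terms, and it sends $\theta_0$ to
$\theta_0+\mu$ and $\theta_j$ to $\theta_j-\mu$ for $j\ge1$. For
$P\in V(\m,\lambda)$ we define
\[
 Q=\prod_{j\ge1}z_j^{-\kappa_j}\cdot P,\qquad Q'=\p^{-d}\sigma(Q),\qquad
 TP=\prod_{j\ge1}z_j^{\kappa'_j}\cdot Q' .
\]

For $j\ge1$ we have $z_j^{\kappa_j}Q\in J_j$. By \eqref{eq:dict}, $Q$ has no
pole at $c_j$. So $Q\in W[x]$, and \eqref{eq:dict} gives
\begin{equation}\label{eq:fin}
 Q=\sum_{\ell\ge0}\p^{\kappa_j-\ell}g_{j,\ell}(\theta_j),\qquad
 h^*_{j,\ell}\mid g_{j,\ell}.
\end{equation}
At $\infty$, \eqref{eq:kappa} gives
$Q=\sum_{\ell\ge0}x^{\kappa'_0-\ell}f_\ell(\theta_0)$ with
$h_{0,\ell}\mid f_\ell$. Write the $\ell$-th term as
$\p^{\ell-\kappa'_0}g_{0,\ell}(\theta_0)$. If $\ell\le\kappa'_0$, then
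$g_{0,\ell}=\pm[s-1]_{\kappa'_0-\ell}f_\ell$. If $\ell>\kappa'_0$, then
$f_\ell=\pm s(s+1)\cdots(s+\ell-\kappa'_0-1)g_{0,\ell}$ and \eqref{eq:coprime}
applies. In both cases
\begin{equation}\label{eq:inf}
 [s-1]_{\kappa'_0-\ell}\,[s-1-\mu]_{\kappa_0-\ell}\,h^*_{0,\ell}(s)
 \ \text{ divides }\ g_{0,\ell}(s).
\end{equation}

The substitution $s\mapsto s+\mu$ exchanges the roles of the first two factors.
Namely, $Q'=\sum\p^{\ell-\kappa_0}g_{0,\ell}(\theta_0+\mu)$, and
$g_{0,\ell}(s+\mu)$ is divisible by $[s-1]_{\kappa_0-\ell}\,h'_{0,\ell}(s)$. By
\eqref{eq:dict} this shows that $Q'\in W[x]$ and $z_0^{\kappa_0}Q'\in J'_0$.

For $j\ge1$, \eqref{eq:fin} gives
$Q'=\sum\p^{\kappa'_j-\ell}g_{j,\ell}(\theta_j-\mu)$. As $Q'\in W[x]$, the
$\ell$-th term can be written as $z_j^{\ell-\kappa'_j}f(\theta_j)$ with a
polynomial $f$. If $\ell\le\kappa'_j$, then
$f=[s]_{\kappa'_j-\ell}\,g_{j,\ell}(s-\mu)$. If $\ell>\kappa'_j$, then
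$g_{j,\ell}(s-\mu)=(s+1)\cdots(s+\ell-\kappa'_j)f$ and \eqref{eq:coprime}
applies. In both cases $h'_{j,\ell}\mid f$, so $z_j^{\kappa'_j}Q'\in J'_j$.
Together with \eqref{eq:kappa} this proves $TP\in V(s_\e\m,s_\e\lambda)$. The
other properties of $T$ are visible from its definition.

Finally let $P$ be normal. Then $TP$ is normal of order $n'$, and its indicial
polynomial at $c_j$ has degree $n'$ and is divisible by $h'_{j,0}$. If the
$j$-th column of $s_\e\m$ had a negative entry, we would have
$\deg h'_{j,0}>n'$, which is impossible.
\end{proof}

\subsection{Reduction of Riemann schemes}
\begin{defn}\label{def:red}
Put $\m(0)=\m$ and $\lambda(0)=\lambda$. If $\m(i)$ is trivial or
$d_{\max}(\m(i))\le0$, put $K=i$ and stop; the reduction \textsl{succeeds}.
Otherwise choose $\e(i)$ selecting a largest entry in each column of $\m(i)$,
and put
\[
 d(i)=(\m(i)|\e(i))>0,\quad \m(i+1)=s_{\e(i)}\m(i),\quad
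 \lambda(i+1)=s_{\e(i)}\lambda(i).
\]
If $\m(i+1)$ has a negative entry, stop; the reduction \textsl{fails}. We call
$\lambda$ \textsl{non-resonant} if $(\m(i),\lambda(i))$ is non-resonant at
$\e(i)$ for every step $i$ performed.
\end{defn}

The orders decrease, so the process stops. They stay positive as long as it does
not fail, since $d(i)$ is then at most every selected entry and some selected
entry is less than $\ord\m(i)$. In \cite{O} the step is denoted by $\p_{max}$
and ties are broken by the least index. We allow any choice. For $\e'$ obtained
from $\e(i)$ by selecting $\nu$ instead of $\iota_j$ in the $j$-th column,
\begin{equation}\label{eq:adj}
 (\m(i)|\e')=d(i)+m(i)_{j,\nu}-m(i)_{j,\iota_j}\le d(i),
\end{equation}
and $\langle\lambda(i),\e'\rangle+1$ is the sum of the exponents selected by
$\e'$. So non-resonance is the explicit condition of
\cite[Theorem~8.13~v)]{O}.

The inverse of a step needs no condition. Indeed $(\m(i+1)|\e(i))=-d(i)$, and
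$(\m(i+1)|\e')=m(i)_{j,\nu}-m(i)_{j,\iota_j}\le0$ for $\nu\ne\iota_j$. If the
reduction succeeds, Proposition~\ref{prop:mc} therefore gives injections
\begin{equation}\label{eq:chain}
 V(\m(K),\lambda(K))\hookrightarrow\dots\hookrightarrow V(\m(1),\lambda(1))
 \hookrightarrow V(\m,\lambda)
\end{equation}
for \emph{all} $\lambda$, depending polynomially on $\lambda$.

\section{Deligne-Simpson problem}\label{sec:DS}

\subsection{Existence theorem}\label{sec:exist}
Let $\Top P$ be the term of highest degree in $x$ in the leading term of $P$.
Put
\[
 \Ridx\m=\begin{cases}0&(\idx\m>0),\\ \gcd\m&(\idx\m=0),\\
 \Pidx\m&(\idx\m<0).\end{cases}
\]
For a trivial tuple put $I_\m=\emptyset$, and for a tuple with
$d_{\max}(\m)\le0$ put
\[
 I_\m=\{(k,\ell)\,;\,1\le k\le n,\ r_{0,k}\le\ell<r_{0,k}+N_k\}.
\]

\begin{prop}\label{prop:base}
Suppose that $\m$ is trivial or $d_{\max}(\m)\le0$. Then $\#I_\m=\Ridx\m$, and
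for $\lambda\in H_\m$ the space $V(\m,\lambda)$ has a basis, polynomial in
$\lambda$, consisting of a normal operator and of operators $R_{k,\ell}$,
$(k,\ell)\in I_\m$, with $\Top R_{k,\ell}=x^{pn-k-\ell}\p^{n-k}$.
\end{prop}
\begin{proof}
Let $\m=n\e$. By additions we may assume that the selected exponents at
$c_1,\dots,c_p$ are $0$. The one at $\infty$ is then $1-n$. For
$P\in V(\m,\lambda)$ the operator $\phi^{-n}P$ has polynomial coefficients, so
\eqref{eq:NF} forces $P\in\C\phi^n\p^n$. Conversely
$\phi^n\p^n\in V(\m,\lambda)$ by \eqref{eq:dict}.

Let $d_{\max}(\m)\le0$, so that $\idx\m\le0$ by \eqref{eq:dmax}. For
$0\le\ell\le\bar m_j$,
\begin{equation}\label{eq:conv}
 \deg h_{j,\ell}=\sum_\nu\max\{m_{j,\nu}-\ell,0\}\le n(1-\ell/\bar m_j).
\end{equation}
Hence $r_{j,k}\le1+(k-1)\bar m_j/n$. Since $\sum\bar m_j\le(p-1)n$, we get
$N_k\ge-1$. If $N_k=-1$ for some $k\ge2$, then $d_{\max}(\m)=0$, and for each
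$j$ equality holds in \eqref{eq:conv} at $\ell=(k-1)\bar m_j/n$, which lies
strictly between $0$ and $\bar m_j$. All non-zero entries of each column are
then equal, and $\idx\m=0$ by \eqref{eq:dmax}.

For each $k$ with $N_k=-1$, omit from \eqref{eq:E} the equation indexed by
$(0,k,r_{0,k}-1)$. Let $V^\sharp\supset V(\m,\lambda)$ be the space of solutions
of the remaining equations. By Hermite interpolation, $b_k$ is freely and
uniquely determined by the first $r_{j,k}$ Taylor coefficients of
\eqref{eq:jets} at each $c_j$, $j\ge1$, and the first $r_{0,k}+N_k$ at $\infty$.
So we can solve for $b_1,b_2,\dots$ in turn. The free parameters are $b_0$ and
the Taylor coefficients at $\infty$ indexed by $I_\m$. Setting one of them equal
to $1$ and the others to $0$ gives a basis of $V^\sharp$ of the required kind.
It remains to show that $\#I_\m=\Ridx\m$ and $\dim V(\m,\lambda)\ge\Ridx\m+1$.

If $\idx\m<0$, then $N_k\ge0$ for $k\ge2$, and both claims follow from
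\eqref{eq:sumN} and \eqref{eq:lower}.

Let $\idx\m=0$. By \eqref{eq:dmax} the $j$-th column consists of $q_j$ entries
$n/q_j$ and of zeros, and $\sum1/q_j=p-1$. Then $r_{j,k}=\lceil k/q_j\rceil$ and
\[
 N_k=1-\sum_j\bigl(\lceil k/q_j\rceil-k/q_j\bigr).
\]
Thus $N_k\le1$, with equality exactly when the least common multiple $q$ of the
$q_j$ divides $k$. So $\#I_\m=n/q=\gcd\m$. If $\gcd\m=1$, we conclude by
\eqref{eq:lower}. In general write $\m=g\boldsymbol\delta$ with $g=\gcd\m$. By
the case just proved, $V(\boldsymbol\delta,\lambda)$ contains operators of
orders $0$ and $q$ for every $\lambda\in H_{\boldsymbol\delta}=H_\m$. This
hyperplane is stable under the shift $\lambda\mapsto\lambda^*$ of
Lemma~\ref{lem:prod}~iii) for $\boldsymbol\delta$, because
$\idx\boldsymbol\delta=0$. Products of $g$ such operators are elements of
$V(\m,\lambda)$ of orders $0,q,\dots,gq$. Hence $\dim V(\m,\lambda)\ge g+1$.
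\end{proof}

\subsection{Universal model}
An irreducibly realizable tuple is \textsl{fundamental} if its order is $1$ or
$d_{\max}\le0$. A tuple is \textsl{simply reducible} if its reduction succeeds
with $K\ge1$ and $d(i)=1$ for all $i<K$. An operator with the scheme
\eqref{eq:GRS} is \textsl{locally non-degenerate} if
$\dim Z(M_j)=\sum_\nu m_{j,\nu}^2$ for all $j$
(cf.~\cite[Definitions~8.14 and 11.8]{O}).

\begin{thm}\label{thm:main}
Let $\m$ be a tuple of partitions of $n$.

{\rm i)} $\m$ is realizable if and only if its reduction succeeds.

{\rm ii)} If for some $\lambda$ there is an irreducible Fuchsian operator with
the Riemann scheme \eqref{eq:GRS}, then $\m$ is irreducibly realizable. If $\m$
is rigid, every such operator is locally non-degenerate.

\smallskip
In the remaining parts assume that $\m$ is realizable.

{\rm iii)} $\m$ is irreducibly realizable if and only if it is indivisible or
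$\idx\m<0$.

{\rm iv)} The set $I=I_{\m(K)}$ has $\Ridx\m$ elements, and there is an operator
\[
 P_\m(\lambda,g)=P(\lambda)+\sum_{(k,\ell)\in I}g_{k,\ell}R_{k,\ell}(\lambda)
 =\phi^n\p^n+\sum_{i=0}^{n-1}a_i(x,\lambda,g)\p^i
\]
which has the Riemann scheme \eqref{eq:GRS} for all $\lambda\in H_\m$ and all
$g\in\C^I$. The $a_i$ are polynomials in $x,\lambda,g$, of degree at most
$(p-1)n+i$ in $x$, and
\begin{equation}\label{eq:top}
 \Top R_{k,\ell}=x^{pn-k-\ell}\p^{n-k}.
\end{equation}

{\rm v)} If $\lambda\in H_\m$ is non-resonant, every normal operator with the
Riemann scheme \eqref{eq:GRS} equals $P_\m(\lambda,g)$ for some $g$. Every
$\lambda$ is non-resonant if $\m$ is a multiple of a fundamental tuple or is
simply reducible. If there is an irreducible operator with the scheme
\eqref{eq:GRS}, then $\lambda$ is non-resonant.

{\rm vi)} If $\m$ is irreducibly realizable, then $\lambda\in H_\m$ is
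non-resonant if and only if $\dim V(\m,\lambda)=\Pidx\m+1$, that is, if and only
if every normal operator with the scheme \eqref{eq:GRS} is some
$P_\m(\lambda,g)$.
\end{thm}

\begin{proof}
i), iv) Suppose that the reduction succeeds. Carry the basis of
$V(\m(K),\lambda(K))$ given by Proposition~\ref{prop:base} through
\eqref{eq:chain}. Each map preserves normality and multiplies the monomials
$\Top$ by $x^{pd(i)}$ and $\p^{d(i)}$. This gives iv), where the degree bound is
\eqref{eq:NF}. In particular $\m$ is realizable and
\begin{equation}\label{eq:Ridx}
 \dim V(\m,\lambda)\ge\dim V(\m(K),\lambda(K))=\Ridx\m+1
 \qquad(\lambda\in H_\m).
\end{equation}
If $\idx\m>0$, then $\m(K)$ is trivial and $\Pidx\m=1-(\gcd\m)^2$. Hence in all
cases
\begin{equation}\label{eq:RP}
 \Ridx\m\ge\Pidx\m,\ \text{ with equality if and only if }
 \gcd\m=1\text{ or }\idx\m<0 .
\end{equation}

Suppose that the reduction fails. At each step performed, $\m(i)$ is not trivial
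and $\lambda\mapsto\lambda(i)$ maps $H_\m$ onto $H_{\m(i)}$. So the functions
$\langle\lambda(i),\e'\rangle$ are not constant on $H_\m$, and $\lambda$ is
non-resonant outside finitely many hyperplanes of $H_\m$. For such $\lambda$,
Proposition~\ref{prop:mc} would carry a normal element of $V(\m,\lambda)$ to the
last step, where none exists. Thus $\m$ is not realizable.

\smallskip
ii), iii) Let $\m$ be realizable, and suppose that a normal operator in
$V(\m,\lambda)$ has a right factor $P'$ of order $n'$ with $0<n'<n$. The
exponents of $P'$ at $c_j$ are among the roots of $h_{j,0}$, say $m'_{j,\nu}$ of
them from the block $[\lambda_{j,\nu}]_{(m_{j,\nu})}$. At any other point they
are distinct non-negative integers. The Fuchs relation for $P'$ and
\eqref{eq:binom} give $F(\lambda,\m')\in\Z_{\le0}$. For generic
$\lambda\in H_\m$ this forces $\m'=t\m$ with $0<t<1$. Then $\m$ is divisible,
and $F(\lambda,\m')=\frac12(t^2-t)\idx\m\le0$ gives $\idx\m\ge0$. This proves
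the ``if'' part of iii).

Now let $\m$ be arbitrary and let $P\in V(\m,\lambda^o)$ be irreducible and
normal. By Proposition~\ref{prop:dim} and \eqref{eq:lower}, the rank of the
system \eqref{eq:E} attains its maximum over $H_\m$ at $\lambda^o$. It is
therefore constant near $\lambda^o$, and $P$ extends to a normal element of
$V(\m,\lambda)$ for all nearby $\lambda\in H_\m$. By the proof of i) the
reduction succeeds. Proposition~\ref{prop:dim} and \eqref{eq:Ridx} give
$\Ridx\m\le\Pidx\m$, so $\m$ is indivisible or $\idx\m<0$ by \eqref{eq:RP}. This
proves the ``only if'' part of iii) and the first claim of ii). If $\idx\m=2$,
then $\sum m_{j,\nu}^2=(p-1)n^2+2$, and \eqref{eq:Kz} turns the inequalities for
$\dim Z(M_j)$ in Proposition~\ref{prop:dim} into equalities.

\smallskip
v), vi) If $\lambda$ is non-resonant, Proposition~\ref{prop:mc} embeds
$V(\m,\lambda)$ into $V(\m(K),\lambda(K))$. Then equality holds in
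\eqref{eq:Ridx}, so $P(\lambda)$ and the $R_{k,\ell}(\lambda)$ span
$V(\m,\lambda)$. This is the first claim of v). For a multiple of a fundamental
tuple we have $K=0$, and for a simply reducible tuple the conditions
\eqref{eq:NR} are empty by \eqref{eq:adj}. This is the second claim.

Suppose that $\lambda$ is resonant. Then for some $i<K$ and some $\e'$ adjacent
to $\e(i)$,
\[
 \langle\lambda(i),\e'\rangle=-a,\qquad 0<a<t:=(\m(i)|\e').
\]
By \eqref{eq:adj} and the non-negativity of $\m(i+1)$, the entries of $\m(i)$
selected by $\e'$ are at least $t$. So $\m(i)-a\e'$ is a tuple of partitions.
We have $F(\lambda(i),a\e')=0$, hence $V(a\e',\lambda(i))\ne0$ by
Proposition~\ref{prop:base}. By Lemma~\ref{lem:prod}~iii), right multiplication
by a non-zero element of this space embeds $V(\m(i)-a\e',\lambda(i)^*)$ into
$V(\m(i),\lambda(i))$, and $\lambda(i)^*$ satisfies the Fuchs relation for
$\m(i)-a\e'$. Now \eqref{eq:chain} and \eqref{eq:lower} give
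\[
 \dim V(\m,\lambda)\ge\Pidx(\m(i)-a\e')+1=\Pidx\m+a(t-a)+1>\Pidx\m+1 .
\]
With Proposition~\ref{prop:dim} this proves the last claim of v). It also proves
vi), since there $\Ridx\m=\Pidx\m$ and the normal elements form a non-empty
affine hyperplane of $V(\m,\lambda)$.
\end{proof}

\begin{rem}
i) Our indices $(k,\ell)$ are $(\nu+1,j)$ in \cite[Theorems~8.6 and 8.13]{O}. In
the arXiv version the power of $x$ in the formula corresponding to
\eqref{eq:top} is misprinted by one, as Heun's operator shows. The monomials
\eqref{eq:top} are distinct, so after a triangular change of parameters
$g_{k,\ell}$ is the coefficient of $x^{pn-k-\ell}\p^{n-k}$ in $P_\m$.

ii) In \cite{O} the first claim of ii) assumes local non-degeneracy, and the
last claim of v) assumes local non-degeneracy or $K\le1$.

iii) If an irreducibly realizable tuple is neither fundamental nor simply
reducible, then $d(i)\ge2$ for some $i$. By vi), on the hyperplane
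$\langle\lambda(i),\e(i)\rangle=-1$ of $H_\m$ there are operators outside the
universal model. They are all reducible, by v).
\end{rem}

\begin{exmp}
For the Jordan-Pochhammer type $21,21,21,21$ we have $K=1$ and $d(0)=2$, and the
only resonance is $\langle\lambda,\e(0)\rangle=-1$. Up to additions, the
operators constructed in the proof of vi) are the products of Heun's operators
with $\p$. This recovers \cite[Example~7.5]{O}.
\end{exmp}

\subsection{A Kac-Moody root system}
It remains to translate non-resonance into the language of roots, which is the
last assertion of \cite[Theorem~8.13~v)]{O}. Let $\varepsilon_{j,\nu}$ be the
array with a single entry $1$ at $(j,\nu)$. The tuples form the root lattice of
a star-shaped Dynkin diagram (cf.~\cite{CB}). The simple roots are the unit
tuple $\alpha_0$ selecting $\nu=1$ in every column and
$\alpha_{j,\nu}=\varepsilon_{j,\nu+1}-\varepsilon_{j,\nu}$. The reflection in
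$\alpha_{j,\nu}$ transposes two neighbouring entries, of $\m$ and of $\lambda$.
The Weyl group preserves both pairings, and $\langle\lambda,\cdot\rangle$ is the
form written $(\Lambda(\lambda)|\cdot)$ in \cite{O}.

Let $\m$ be irreducibly realizable and \textsl{monotone}, that is, with
non-increasing columns. Apply $s_{\alpha_0}$, restore monotonicity by
transposing neighbours which are in strictly increasing order, and repeat until
the tuple is fundamental. Let $w_\m$ be the product of the reflections used, and
let $\Delta(\m)$ be the set of positive real roots which $w_\m$ makes negative
(cf.~\cite[Definition~9.8]{O}).

\begin{cor}\label{cor:KM}
For such $\m$, a point $\lambda\in H_\m$ is non-resonant if and only if
\[
 \langle\lambda,\alpha\rangle\notin\{-1,-2,\dots,1-(\m|\alpha)\}
 \quad\text{for all $\alpha\in\Delta(\m)$ with $(\m|\alpha)>1$.}
\]
\end{cor}
\begin{proof}
Let $s_1,s_2,\dots$ be the reflections used, in the simple roots
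$\gamma_1,\gamma_2,\dots$, and put $\beta_r=s_1\cdots s_{r-1}\gamma_r$. By
construction $(\m|\beta_r)>0$, so no two $\beta_r$ are opposite. Hence the word
is reduced and $\Delta(\m)=\{\beta_1,\beta_2,\dots\}$.

In the first round $s_{\alpha_0}$ contributes $\alpha_0$. The entry
$m_{j,1}-d(0)$ then passes exactly the entries $m_{j,\nu}>m_{j,1}-d(0)$,
$\nu\ge2$, and this contributes the roots
$s_{\alpha_0}(\varepsilon_{j,\nu}-\varepsilon_{j,1})
=\alpha_0+\varepsilon_{j,\nu}-\varepsilon_{j,1}$. By \eqref{eq:adj} we have
obtained all $\e'$ adjacent to $\alpha_0$ with $(\m|\e')>0$. The same holds in
each later round. By the invariance of the pairings, the stated condition is
therefore non-resonance for one way of breaking ties in
Definition~\ref{def:red}. By Theorem~\ref{thm:main}~vi), non-resonance does not
depend on this choice.
\end{proof}

\end{document}
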